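\documentclass[11pt,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{H\'ebraud--Lequeux equation: freezing and aging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
The H\'ebraud--Lequeux equation is a standard mean-field model of amorphous materials. Its steady states undergo a glass transition at the coupling $\al=1/2$. The long time behavior of its solutions, and in particular the aging laws predicted by formal expansions, have remained an open problem.

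We solve this problem for the material at rest. A solution with positive plastic activity either converges exponentially to the fluid state, or is critical with activity $\sim 1/(m^2\pi^2t)$, or freezes in a marginally stable state with activity $\sim Ct^{-2m/(2m-1)}$. Here $m$ is a positive integer. The predicted $t^{-2}$ law holds for almost every coupling in the freezing range, and for every $\al<1/2$ when a steady flow is stopped. We also show that it fails for some solutions.

The main difficulty is that the diffusion degenerates with the activity. We use the activity as a clock, following a method developed for integrate-and-fire equations. The whole aging process then takes a finite time, and can be analyzed as a singularity of a uniformly parabolic equation.
\end{abstract}

\noindent{\makebox[1in]\hrulefill}

%------------------------------------------
\section{Introduction}\label{sec:intro}
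%------------------------------------------

The H\'ebraud--Lequeux equation (HL in short) was proposed in \cite{HL} for dense suspensions. It has become a reference mean-field description of amorphous solids, see \cite{ABMB,NFMB}. The material is divided into small blocks, and $p(t,\sigma)$ is the probability density of their shear stress. A block whose stress exceeds the yield value $1$ relaxes to zero at unit rate, and each relaxation perturbs all the other blocks. This leads to
\begin{equation}\label{eq:HL}
\begin{cases}
\p_t p+b\,\p_\sigma p-\al\Gamma(t)\,\p_{\sigma\sigma}p=\Gamma(t)\delta_0(\sigma)-\I_{|\sigma|>1}\,p, \qquad t\ge0,\ \sigma\in\R,\\[6pt]
\displaystyle \Gamma(t):=\int_{|\sigma|>1}p(t,\sigma)\,d\sigma,\qquad p(0,\cdot)=p^0 .
\end{cases}
\end{equation}
Here $b$ is the shear rate, $\al>0$ is the mechanical coupling and $\Gamma$ is the plastic activity. Throughout the paper we assume
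\begin{equation}\label{as:ID}
0\le p^0\in L^\infty(\R),\quad \int_\R p^0=1,\quad \int_\R|\sigma|p^0<\infty,\quad \Gamma^0:=\int_{|\sigma|>1}p^0>0 .
\end{equation}
Under this assumption, Canc\`es, Catto and Gati \cite{CCG} proved that \eqref{eq:HL} has a unique nonnegative solution in $L^\infty(0,T;L^1\cap L^2)\cap L^2(0,T;H^1)$ for each $T$. It is bounded on $[0,T]\times\R$, continuous in time with values in $L^1$, of mass one, and $\Gamma$ is continuous and positive. We always work with this solution. See also \cite{CCGL} for the coupling with a macroscopic flow and \cite{BAJ} for a particle approximation.

The steady states are well understood \cite{HL,CCG}. For $b\neq0$ there is exactly one, and its behavior as $b\to0$ is studied in \cite{Olivier,OR}. For $b=0$, every density supported in $[-1,1]$ is stationary. A steady state with $\Gamma>0$ exists only when $\al>1/2$, and it is the fluid state
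\begin{equation}\label{def:palpha}
p_\al(\sigma)=\frac1{2\al}\begin{cases}\sqrt D+1-|\sigma|,&|\sigma|\le1,\\[2pt] \sqrt D\,e^{-(|\sigma|-1)/\sqrt D},&|\sigma|\ge1,\end{cases}
\qquad D+\sqrt D=\al-\frac12 .
\end{equation}
This is the glass transition of the model. We also set $p_{1/2}(\sigma)=(1-|\sigma|)_+$.

Much less is known about the dynamics. For the material at rest ($b=0$), Sollich, Olivier and Bresch \cite{SOB} used formal boundary layer expansions and simulations to predict \emph{aging}. For $\al<1/2$, the activity should decay as $t^{-2}$, and $p$ should freeze in a profile which depends on $p^0$ and satisfies a marginal stability relation. At $\al=1/2$ the activity should decay as $t^{-1}$. These predictions are extended to power-law noise in \cite{PFS}. Rigorous long time results exist for a variant without the diffusion term \cite{BLL}. For \eqref{eq:HL} itself, we know of no proof of either aging law, nor of the convergence of general solutions.

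Our approach comes from mathematical neuroscience. Dou, Perthame, Salort and Zhou \cite{DPSZ}, after \cite{DZ,TW}, continue the integrate-and-fire equation beyond blow-up by using the firing rate as a clock. They apply this to a random discharge model, where neurons above a threshold fire at a finite rate and are reset. In the new time, the reset has constant strength and the loss term is a probability measure, whatever the size of the absorption rate. Eq.~\eqref{eq:HL} has the same structure. For $b=0$ we therefore set
\begin{equation}\label{def:tau}
d\tau=\al\Gamma(t)\,dt,\qquad n(\tau,\sigma)=p(t,\sigma),\qquad g(\tau)=\Gamma(t),\qquad \ka=\frac1\al ,
\end{equation}
and obtain
\begin{equation}\label{eq:n}
\p_\tau n-\p_{\sigma\sigma}n=\ka\big(\delta_0-{\cal S}\big),\qquad {\cal S}:=\frac{\I_{|\sigma|>1}\,n}{g},\qquad 0\le\tau<\tau^*:=\al\int_0^\infty\Gamma(t)\,dt .
\end{equation}
The time integral of $\al\Gamma$ already appears in \cite{CCG,SOB} as the accumulated diffusion. What we take from \cite{DPSZ} is to carry out the whole analysis in this timescale, with estimates which survive when the absorption rate $\ka/g$ becomes infinite. In \cite{DPSZ} the new clock stretches an instant into an interval. Here it compresses the infinite duration of aging into the finite interval $[0,\tau^*)$.

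Our main result classifies all solutions.

\begin{theorem}[Long time behavior]\label{th:main}
Let $b=0$, $\al>0$, and assume \eqref{as:ID}. Then $p(t)$ converges in $L^1(\R)$ to a density $p_\infty$ as $t\to\infty$, and exactly one of the following cases occurs.
\begin{itemize}
\item[(i)] \emph{Fluid case.} We have $\al>1/2$, $p_\infty=p_\al$, and the convergence is exponential.
\item[(ii)] \emph{Critical case.} We have $\al=1/2$, $p_\infty=p_{1/2}$, and for some integer $m\ge1$,
\[
\Gamma(t)\sim\frac1{m^2\pi^2\,t}.
\]
\item[(iii)] \emph{Freezing.} We have $\tau^*<\infty$, and $p_\infty$ is supported in $[-1,1]$ and marginally stable, that is
\begin{equation}\label{eq:marginal}
\lim_{x\to0^+}\frac{p_\infty(1-x)+p_\infty(-1+x)}{x}=\frac1\al .
\end{equation}
Moreover, for some integer $m\ge1$ and some $C>0$,
\begin{equation}\label{eq:aging}
\Gamma(t)\sim C\,t^{-\frac{2m}{2m-1}} .
\end{equation}
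\end{itemize}
\end{theorem}

We call $m$ the \emph{order} of the solution. The next two theorems tell which case and which order are selected.

\begin{theorem}[Dependence on the coupling]\label{th:alpha}
Let $b=0$ and fix $p^0$ satisfying \eqref{as:ID}. There is $\al_c\in[\frac12,\frac1{2\Gamma^0}]$ such that the solution freezes for $\al<\al_c$ and is fluid for $\al>\al_c$. In addition:
\begin{itemize}
\item[(i)] We have $m=1$, that is $\Gamma(t)\sim Ct^{-2}$, for all $\al<\al_c$ outside a set of Hausdorff dimension at most $1/2$.
\item[(ii)] If $\al_c>1/2$, the solution with $\al=\al_c$ freezes and its order is even. In particular $\Gamma(t)\ge ct^{-4/3}$ for large $t$.
\item[(iii)] We have $\al_c>1/2$ whenever $\int_{|\sigma|>1/2}p^0<1/192$.
\end{itemize}
\end{theorem}

\begin{theorem}[Stopping a steady flow]\label{th:stop}
Let $p^0$ be a steady state of \eqref{eq:HL} with positive activity, for a shear rate $b_0\in\R$ and a coupling $\al_0\ge\al$. Then the solution with $b=0$ and coupling $\al$ satisfies $\Gamma(t)\sim Ct^{-2}$ if $\al<1/2$, satisfies $\Gamma(t)\sim1/(\pi^2t)$ if $\al=1/2$, and is fluid if $\al>1/2$.
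\end{theorem}

Thus the predictions of \cite{SOB} hold after shear cessation or after a quench of the coupling. For general data, freezing can also occur above $1/2$, and the exponent $2$ is generic but not universal. We do not treat a shear which persists for all times.

Besides the change of time, the proofs adapt three known ideas. We compare solutions through their tail functions, as for the free boundary problems in \cite{CDGP}. We exclude vanishing to infinite order by the positivity argument behind the Pringsheim--Landau theorem \cite{Widder}. We obtain genericity along a monotone family, in the spirit of \cite{FRS}.

Section~\ref{sec:first} gives the uniform estimates and the convergence when $\tau^*=\infty$. The key estimate near a finite $\tau^*$ is proved in Section~\ref{sec:refined}. In Section~\ref{sec:laws} we derive the aging laws and complete the proof of Theorem~\ref{th:main}. Theorems~\ref{th:alpha} and~\ref{th:stop} are proved in Sections~\ref{sec:alpha} and~\ref{sec:stop}. Section~\ref{sec:concl} discusses what remains open.

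%------------------------------------------
\section{Dilated problem and uniform estimates}\label{sec:first}
%------------------------------------------

From now on $b=0$. The constants $c,C>0$ may depend on $\al$ and $p^0$, but not on time. We fix $\tau_0:=\min(1,\tau^*/2)$.

\subsection{The tail function in dilated timescale}

Since $\Gamma$ is continuous and positive, \eqref{def:tau} maps $[0,\infty)$ onto $[0,\tau^*)$, with inverse
\begin{equation}\label{eq:t}
t=\ka\int_0^\tau\frac{d\tau'}{g(\tau')} .
\end{equation}
Denoting the heat kernel by $H_\tau$, we have
\begin{equation}\label{eq:duhamel}
n(\tau)=H_\tau*p^0+\ka\int_0^\tau H_{\tau-\tau'}*\big(\delta_0-{\cal S}(\tau')\big)\,d\tau' .
\end{equation}
As ${\cal S}(\tau')$ is a probability density, $n$ is continuous for $\tau>0$. For $r\ge0$ we define
\[
F(\tau,r):=\int_{|\sigma|>r}n(\tau,\sigma)\,d\sigma,\qquad \theta:=\min\Big(1,\frac Fg\Big).
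\]
Then $F$ is nonincreasing in $r$, so that $\theta=1$ for $r\le1$ and $\theta=F/g$ for $r\ge1$. Integrating \eqref{eq:n} gives the closed problem
\begin{equation}\label{eq:F}
\p_\tau F-\p_{rr}F=-\ka\,\theta\quad\text{for } r>0,\qquad F(\tau,0)=1,\qquad g(\tau)=F(\tau,1).
\end{equation}
The right hand side is bounded by $\ka$, however small $g$ is. By the parabolic $L^q$ estimates, $F$ is H\"older continuous for positive times, hence so is $\theta$. By the Schauder estimates \cite{Lieberman}, $\p_\tau F$ and $\p_{rr}F$ are then bounded and continuous on $J\times[0,\infty)$ for each compact interval $J\subset(0,\tau^*)$. In particular $g\in C^1(0,\tau^*)$.

We also use the notations
\[
W:=\p_\tau F,\qquad N:=-\p_rF=n(\tau,r)+n(\tau,-r),\qquad \rho(\tau):=N(\tau,1)\ge0 ,
\]
and $\omega:=n(\tau,r)-n(\tau,-r)$. With $k:=\frac\ka g\,\I_{r>1}$, these functions satisfy, for $r>0$,
\begin{gather}
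\p_\tau W-\p_{rr}W+k\big(W-\theta\,W(\tau,1)\big)=0,\qquad W(\tau,0)=0,\qquad W(\tau,1)=g'(\tau),\label{eq:W}\\
\p_\tau N-\p_{rr}N+kN=0,\qquad \p_\tau\omega-\p_{rr}\omega+k\omega=0,\qquad \omega(\tau,0)=0.\label{eq:N}
\end{gather}
Below the threshold it is convenient to use $x=1-r\in[0,1]$ and
\begin{equation}\label{def:U}
U(\tau,x):=F(\tau,1-x)-\frac\ka2x^2,\qquad B:=1-\frac\ka2 .
\end{equation}
Then
\begin{equation}\label{eq:U}
\p_\tau U=\p_{xx}U,\qquad U(\tau,0)=g(\tau),\qquad \p_xU(\tau,0)=\rho(\tau),\qquad U(\tau,1)=B .
\end{equation}

\subsection{Maximum principles}

The nonlocal term in \eqref{eq:W} has a favorable sign.

\begin{lemma}\label{lem:max}
On $[\tau_1,\tau_2]\times[0,\infty)$, let $k\ge0$ be bounded, let $0\le\vartheta\le1$, and set
\[
\cL w:=\p_\tau w-\p_{rr}w+k\big(w-\vartheta\,w(\tau,1)\big).
\]
Let $w$ be bounded and continuous, with $\p_\tau w,\p_{rr}w$ locally square integrable in the interior. If $\cL w\le0$, and $w\le0$ for $\tau=\tau_1$ and for $r=0$, then $w\le0$.
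\end{lemma}

\begin{proof}
Let $M(\tau)=\sup_rw_+(\tau,r)$. We have $\p_\tau w-\p_{rr}w+kw\le\|k\|_\infty M(\tau)$. The usual maximum principle gives $M(\tau)\le\|k\|_\infty\int_{\tau_1}^\tau M$, and the Gronwall lemma gives $M=0$.
\end{proof}

The lemma also applies to differences. Indeed, take two nonincreasing profiles $F_1,F_2\ge0$ with $g_i=F_i(1)>0$ and $\theta_i=\min(1,F_i/g_i)$. Then $E=F_1-F_2$ satisfies
\begin{equation}\label{eq:diff}
\theta_1-\theta_2=\frac{\I_{r>1}}{g_1}\big(E-\theta_2\,E(1)\big).
\end{equation}

We will use the Hopf lemma in the following form.

\begin{lemma}\label{lem:hopf}
Let $\tau_1<\tau_2<\tau_3<\infty$. Let $w\ge0$ be a continuous solution of the heat equation on $[\tau_1,\tau_3)\times[0,1]$ with $w(\tau_1,\cdot)\not\equiv0$. Then $w(\tau,x)\ge cx$ on $[\tau_2,\tau_3)\times[0,\frac12]$ for some $c>0$.
\end{lemma}

\begin{proof}
The function $w$ lies above the solution with the same initial value and zero Dirichlet data. The latter is smooth on $[\tau_2,\tau_3]\times[0,1]$, positive for $0<x<1$, and has a positive slope at $x=0$.
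\end{proof}

\subsection{Uniform bounds and the boundary layer}

\begin{proposition}\label{prop:W}
There is $\beta_0>0$ such that, for $\tau_0\le\tau<\tau^*$ and $r\ge0$,
\[
|W|+|\omega|\le Ce^{-\beta_0\tau},\qquad |\p_{rr}F|\le C .
\]
In particular $|g'|\le L$ on $[\tau_0,\tau^*)$ for some $L\ge1$. If $\tau^*<\infty$, then $g(\tau)\le L(\tau^*-\tau)$ on this interval.
\end{proposition}

\begin{proof}
Let $\phi(r)=\sin\frac{\pi(r+1)}6$ for $0\le r\le2$, and $\phi(r)=1$ for $r\ge2$. This function is $C^{1,1}$, nondecreasing, and takes values in $[\frac12,1]$. Take $k=\frac\ka g\I_{r>1}$ and any $\vartheta\in[0,1]$. The term $k(\phi-\vartheta\phi(1))$ is nonnegative, and since $g\le1$ it is at least $\ka(1-\frac{\sqrt3}2)$ for $r>2$. For $r<2$ we have $-\phi''=\frac{\pi^2}{36}\phi$. Hence
\[
\cL\big(e^{-\beta_0\tau}\phi\big)\ge0\qquad\text{for}\quad \beta_0=\min\Big(\frac{\pi^2}{36},\ \ka\big(1-\tfrac{\sqrt3}2\big)\Big).
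\]
Lemma~\ref{lem:max}, applied from time $\tau_0$, bounds $\pm W$ (with $\vartheta=\theta$) and $\pm\omega$ (with $\vartheta=0$). Next, $\p_{rr}F=W+\ka\theta$ is bounded.

If $\tau^*<\infty$, the Lipschitz function $g$ has a limit at $\tau^*$. This limit is zero because $t\to\infty$ in \eqref{eq:t}.
\end{proof}

Above the threshold, $F$ forms a layer of width $\sqrt g$. This yields a relation between the activity $g$ and the density $\rho$ at the threshold.

\begin{lemma}\label{lem:layer}
For $\tau_0\le\tau<\tau^*$ we have
\begin{equation}\label{eq:layer}
\big|\rho(\tau)-\sqrt{\ka g(\tau)}\big|\le\sqrt{g(\tau)/\ka}\ \sup_{r\ge1}|W(\tau,r)| .
\end{equation}
Moreover, there is $c>0$ such that, for these times and all $\delta\in(0,1]$,
\begin{equation}\label{eq:detach}
F(\tau,1-x)\ge\delta x\quad\text{for all }x\in[0,\tfrac12]\qquad\Longrightarrow\qquad g(\tau)\ge c\,\delta^2 .
\end{equation}
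\end{lemma}

\begin{proof}
For $r>1$ we have $\p_{rr}F-\mu^2F=W$ with $\mu=\sqrt{\ka/g}$. Multiplying by $e^{-\mu(r-1)}$ and integrating by parts twice, we find
\[
\rho-\mu g=\int_1^\infty We^{-\mu(r-1)}\,dr ,
\]
which gives \eqref{eq:layer}. In particular $\rho\le C\sqrt g$. By Taylor's formula and Prop.~\ref{prop:W}, there is $C_0\ge1$ such that $F(\tau,1-x)\le C_0(g+x^2)$. The choice $x=\delta/(2C_0)$ then gives $g\ge\delta^2/(4C_0^2)$.
\end{proof}

\subsection{Solutions which do not freeze}

\begin{proposition}\label{prop:nofreeze}
Assume $\tau^*=\infty$. Then $\al\ge1/2$ and $\|n(\tau)-p_\al\|_{L^1}\le Ce^{-c\tau}$. If $\al>1/2$, we are in case (i) of Theorem~\ref{th:main}. If $\al=1/2$, then $g(\tau)\le Ce^{-\beta_0\tau}$.
\end{proposition}

\begin{proof}
By Prop.~\ref{prop:W}, $F$ converges to a limit $F_\infty$, with $\|F-F_\infty\|_\infty\le Ce^{-\beta_0\tau}$. Since $\p_{rr}F$ is bounded, interpolation gives $\|N+F_\infty'\|_\infty\le Ce^{-\beta_0\tau/2}$. Let $g_\infty=F_\infty(1)$. Passing to the limit in \eqref{eq:F} and \eqref{eq:layer}, we obtain
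\begin{equation}\label{eq:Finf}
F_\infty(1-x)=g_\infty+\sqrt{\ka g_\infty}\,x+\frac\ka2x^2,\qquad 0\le x\le1 .
\end{equation}
At $x=1$ this reads $D+\sqrt D=\al-\frac12$ with $D=\al g_\infty$. Thus $\al\ge1/2$, and $g_\infty=0$ exactly when $\al=1/2$.

For $r\ge1$, we have $F_\infty=0$ if $g_\infty=0$. Otherwise $F_\infty$ is the bounded solution of $DF_\infty''=F_\infty$ with $F_\infty(1)=g_\infty$. In both cases $-F_\infty'=2p_\al$. Together with the bound on $\omega$, this gives $\|n-p_\al\|_\infty\le Ce^{-\beta_0\tau/2}$. Both functions have mass one and $p_\al$ decays exponentially, so
\[
\|n-p_\al\|_{L^1}=2\int_\R(p_\al-n)_+\le2\int_\R\min\big(p_\al,Ce^{-\beta_0\tau/2}\big)\le Ce^{-c\tau}.
\]
When $\al>1/2$, $g$ is bounded from below, and thus $\tau\ge ct$.
\end{proof}

%------------------------------------------
\section{Refined bound near the freezing time}\label{sec:refined}
%------------------------------------------

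In this section $\tau^*<\infty$, and we write $s:=\tau^*-\tau$.

\subsection{Statement and intuition}

\begin{proposition}\label{prop:refined}
There is $\beta\in(0,1)$ such that $\sup_{r\ge1}|W(\tau,r)|\le Cs^\beta$ for $\tau$ close to $\tau^*$. Consequently, as $s\to0$,
\begin{equation}\label{eq:refined}
|g'|\le Cs^\beta,\qquad g\le Cs^{1+\beta},\qquad \rho\sim\sqrt{\ka g}.
\end{equation}
\end{proposition}

To see what has to be excluded, note that the flat function $F=\ka(\tau^*-\tau)$ solves the differential equation in \eqref{eq:F}. It describes overstressed blocks which are far from the threshold and relax without triggering other events, so that $\Gamma$ decays as $e^{-t}$. For this function $\theta\equiv1$, the last term in \eqref{eq:W} vanishes, and $W\equiv-\ka$.

We show that diffusion keeps a fixed fraction of the overstressed blocks inside the boundary layer. Then $\theta$ stays away from $1$ outside the layer, and the last term in \eqref{eq:W} damps $W$ at every scale.

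\subsection{The profile is not flat}

\begin{lemma}\label{lem:notflat}
There is $c_1\in(0,1]$ such that, for $\tau$ close to $\tau^*$,
\[
\theta(\tau,r)\le1-c_1\min\Big(\frac{r-1}{\sqrt s},1\Big),\qquad r\ge1 .
\]
\end{lemma}

\begin{proof}
For $0<r<1$, $N$ is a nonnegative solution of the heat equation. Its integral over $(0,1)$ is $1-g$, which is positive near $\tau^*$. By Lemma~\ref{lem:hopf}, for all times close to $\tau^*$,
\begin{equation}\label{eq:Nlow}
N(\tau,1-x)\ge cx,\qquad 0\le x\le\tfrac12 .
\end{equation}
Fix $\tau$ close to $\tau^*$ and let $\ell=\sqrt{g(\tau)}$, which is small. On $[\tau-\frac{\ell^2}{2L},\tau]$ we have $g\ge\ell^2/2$. By \eqref{eq:N} and \eqref{eq:Nlow}, the nonnegative function $\widetilde N(u,y):=\ell^{-1}N(\tau+\ell^2u,1+\ell y)$ satisfies
\[
\p_u\widetilde N-\p_{yy}\widetilde N+2\ka\widetilde N\ge0\quad\text{on }[-\tfrac1{2L},0]\times[-2,2],\qquad \widetilde N(-\tfrac1{2L},y)\ge c\max(-y,0).
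\]
These inequalities do not involve $\tau$. Comparing with the corresponding Dirichlet problem, we get $\widetilde N(0,y)\ge c'>0$ for $0\le y\le1$. Therefore
\[
1-\theta(\tau,r)=\frac1{\ell^2}\int_1^rN(\tau,r')\,dr'\ge c'\min\Big(\frac{r-1}\ell,1\Big),
\]
and we conclude using $\ell\le\sqrt{Ls}$.
\end{proof}

\subsection{Proof of Prop.~\ref{prop:refined}}

\begin{proof}
\textit{Step 1. A self-similar barrier.} Choose $\chi\in C^2(\R)$ with $\chi(y)=1-2y-e^y$ for $y\le1$, and $\chi$ constant for $y\ge2$. As $\chi(0)=0$, for $\eps\in(0,1)$ small enough we have $\eps|\chi(y)|\le\frac{c_1}2\min(y,1)$ for $y\ge0$. We set
\[
\beta=\frac\eps4,\qquad \psi=1+\eps\chi,\qquad \overline W(\tau,r)=s^\beta\psi(y),\qquad y=\frac{r-1}{\sqrt s}.
\]
Then $\frac12\le\psi\le\frac32$ for $y\ge0$, and $1\le\psi\le2(1+|y|)$ for $y\le0$.

Let $\cL$ be the operator in \eqref{eq:W}. For $y>0$, Lemma~\ref{lem:notflat} gives $\psi(y)-\theta\psi(0)\ge\frac{c_1}2\min(y,1)$, and Prop.~\ref{prop:W} gives $ks\ge\ka/L$. With $c_2=\ka c_1/(2L)$ and $h:=\frac y2\chi'-\chi''$, we obtain
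\begin{equation}\label{eq:barrier}
s^{1-\beta}\cL\overline W\ge-\beta\psi+\eps h(y)+c_2\min(y_+,1).
\end{equation}

\noindent\textit{Step 2. The sign of \eqref{eq:barrier}.} For $y\le1$ we have $h(y)=e^y(1-\frac y2)-y$. We distinguish three regions.
\begin{itemize}
\item For $y\le0$, $h\ge e^y+|y|\ge\frac12(1+|y|)$, while $\beta\psi\le\frac\eps2(1+|y|)$.
\item For $0\le y\le\frac14$, $h\ge1-y\ge\frac34$, while $\beta\psi\le\frac{3\eps}8$.
\item For $y\ge\frac14$, $h$ and $\psi$ are bounded and the last term is at least $c_2/4$. It dominates once $\eps$ is small enough.
\end{itemize}
Hence $\cL\overline W\ge0$ on $[\tau_1,\tau^*)\times(0,\infty)$ for some $\tau_1<\tau^*$.

\noindent\textit{Step 3. Conclusion.} The barrier is positive at $r=0$ and bounded from below at time $\tau_1$. Lemma~\ref{lem:max}, applied on each $[\tau_1,\tau_2]$ with $\tau_2<\tau^*$, gives $|W|\le C\overline W$. For $r\ge1$ this is the announced bound. Then \eqref{eq:refined} follows from $g'=W(\cdot,1)$, from $g(\tau^*)=0$ and from \eqref{eq:layer}.
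\end{proof}

\begin{corollary}[Frozen profile]\label{cor:profile}
If $\tau^*<\infty$, then $p(t)$ converges in $L^1$ to a density $p_\infty$ which is supported in $[-1,1]$ and satisfies \eqref{eq:marginal}.
\end{corollary}

\begin{proof}
By dominated convergence in \eqref{eq:duhamel}, $n(\tau)$ has a limit $p_\infty$ in $L^1$ as $\tau\to\tau^*$. It is supported in $[-1,1]$ because $g\to0$, and it is smooth for $0<|\sigma|<1$.

For $0<r<1$, $W$ solves the heat equation with boundary values $0$ and $g'$, and $g'\to0$ at $\tau^*$. Thus $W$ extends continuously to $[\tau_0,\tau^*]\times[0,1]$, with $W(\tau^*,1)=0$. We now let $\tau\to\tau^*$ in
\[
N(\tau,1-x)=\rho(\tau)+\int_0^x\big(\ka+W(\tau,1-x')\big)\,dx' .
\]
As $\rho\to0$, we find $p_\infty(1-x)+p_\infty(-1+x)=\ka x+o(x)$.
\end{proof}

%------------------------------------------
\section{The aging laws}\label{sec:laws}
%------------------------------------------

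We now have the relation $\rho\sim\sqrt{\ka g}$, which comes from the region $r>1$. The region $r<1$ gives a second relation, which is linear. Together they determine the possible rates.

\subsection{A nonlocal equation for the activity}

For $j\ge1$ we set
\[
\lambda_j=j^2\pi^2,\qquad a_j(\tau)=2\int_0^1\big(U(\tau,x)-Bx\big)\sin(j\pi x)\,dx,
\]
and we define
\[
A(\tau):=B+\sum_{j\ge1}j\pi\,a_j(0)\,e^{-\lambda_j\tau},\qquad K(u):=2\sum_{j\ge1}\lambda_je^{-\lambda_ju}.
\]
The $a_j(0)$ are bounded, so $A$ is holomorphic for ${\rm Re}\,\tau>0$. The kernel $K$ is completely monotone, and comparing sums with integrals we get
\begin{equation}\label{eq:K}
0<K_i(u):=(-1)^iK^{(i)}(u)\le C_i\,u^{-i-3/2},\qquad u>0,\ i\ge0 .
\end{equation}

\begin{lemma}\label{lem:nonlocal}
Extend $g$ by $0$ to negative times. For $0<\tau<\tau^*$,
\begin{equation}\label{eq:nonlocal}
\rho(\tau)=A(\tau)-g(\tau)+\int_0^\infty\big(g(\tau-u)-g(\tau)\big)K(u)\,du .
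\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:U} we get $a_j'=-\lambda_ja_j+2j\pi g$, and therefore
\[
j\pi a_j(\tau)-2g(\tau)=j\pi a_j(0)e^{-\lambda_j\tau}+2\lambda_j\int_0^\infty e^{-\lambda_ju}\big(g(\tau-u)-g(\tau)\big)\,du .
\]
The function $U-Bx-g(1-x)$ is $C^2$ in $x$, vanishes at $x=0$ and $x=1$, and has sine coefficients $a_j-\frac{2g}{j\pi}$. Its sine series can be differentiated term by term, which gives $\rho-B+g=\sum_j(j\pi a_j-2g)$. It remains to sum over $j$. Fubini's theorem applies because $g$ is bounded and is Lipschitz near $\tau$.
\end{proof}

In the estimates below we use the elementary identity
\begin{equation}\label{eq:min}
\int_0^\infty\min(Xu,Y)\,u^{-3/2}\,du=4\sqrt{XY},\qquad X,Y>0 .
\end{equation}

\subsection{Freezing solutions}

Assume $\tau^*<\infty$. We write $G(s)=g(\tau^*-s)$ and $R(s)=\rho(\tau^*-s)$. Thus $G$ is bounded, positive on $(0,\tau^*)$ and zero for $s>\tau^*$. Whenever the integral is finite, we set
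\[
\mu_i:=\int_0^\infty G(s')K_i(s')\,ds',\qquad e_i:=\frac{(-1)^iA^{(i)}(\tau^*)+\mu_i}{i!}.
\]

\begin{proposition}\label{prop:order}
There is an integer $m\ge1$ such that $e_0=\dots=e_{m-1}=0$, $e_m>0$, and
\[
R(s)\sim e_ms^m,\qquad G(s)\sim\al\,e_m^2\,s^{2m}\qquad\text{as }s\to0 .
\]
\end{proposition}

\begin{proof}
\textit{Step 1. An expansion.} Suppose that $G=O(s^{2\gamma})$ for some $\gamma\ge\frac{1+\beta}2$. By \eqref{eq:refined}, this holds for $\gamma=\frac{1+\beta}2$. Choose a non-integer $\gamma'\in[\gamma+\frac\beta4,\gamma+\frac\beta2]$, and note that $\gamma'\le2\gamma-\frac12$. We claim that
\begin{equation}\label{eq:expansion}
R(s)=\sum_{0\le i<\gamma'}e_is^i+O(s^{\gamma'}).
\end{equation}
To prove it, we split \eqref{eq:nonlocal} as
\begin{align*}
R(s)={}&A(\tau^*-s)-G(s)\Big(1+\int_s^\infty K\Big)+\int_0^s\big(G(s+u)-G(s)\big)K(u)\,du\\
&+\int_{2s}^\infty G(s')K(s'-s)\,ds' .
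\end{align*}
The second term is $O(s^{2\gamma-1/2})$. In the third one, $|G(s+u)-G(s)|\le C\min(s^\beta u,s^{2\gamma})$ by \eqref{eq:refined}. This term is therefore $O(s^{\gamma+\beta/2})$ by \eqref{eq:K} and \eqref{eq:min}. Both are $O(s^{\gamma'})$.

For the last term, let $J$ be the smallest integer above $\gamma'$. For $s'\ge2s$, Taylor's formula gives
\[
K(s'-s)=\sum_{i<J}\frac{s^i}{i!}K_i(s')+O\big(s^J(s')^{-J-3/2}\big).
\]
We have $G(s')\le C(s')^{\gamma'+1/2}$ for all $s'>0$. Hence the remainder contributes
\[
O\Big(s^J\int_{2s}^\infty(s')^{\gamma'-J-1}ds'\Big)=O(s^{\gamma'}).
\]
For $i<J$, the same bound on $G$ shows that $\mu_i$ is finite and that $s^i\int_0^{2s}GK_i=O(s^{\gamma'})$. Expanding $A$ at $\tau^*$, we arrive at \eqref{eq:expansion}.

\noindent\textit{Step 2. Iteration.} Suppose that one of the coefficients in \eqref{eq:expansion} is not zero, and let $e_m$ be the first one. Then $R\sim e_ms^m$. Since $R\ge0$ and $R\to0$, we have $e_m>0$ and $m\ge1$. The statement on $G$ follows from $G\sim\al R^2$.

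Otherwise $R=O(s^{\gamma'})$, so $G=O(s^{2\gamma'})$, and we repeat Step~1 with $\gamma'$ in place of $\gamma$. The exponent increases by at least $\beta/4$ each time.

\noindent\textit{Step 3. The iteration stops.} If it does not, then all the $\mu_i$ are finite and $\mu_i=|A^{(i)}(\tau^*)|$. Take $0<\delta<\tau^*$. As $A$ is holomorphic in the disc of radius $\tau^*$ centered at $\tau^*$, the series $\sum_i\mu_i\delta^i/i!$ converges. On the other hand all terms are nonnegative, so
\[
\sum_{i\ge0}\frac{\mu_i\delta^i}{i!}=2\int_0^\infty G(s')\sum_{j\ge1}\lambda_je^{\lambda_j(\delta-s')}\,ds' .
\]
The inner series diverges for $s'\le\delta$, where $G>0$. This is a contradiction.
\end{proof}

\subsection{Critical solutions}

\begin{proposition}\label{prop:critical}
Assume $\al=1/2$ and $\tau^*=\infty$. There is an integer $m\ge1$ such that $t\,\Gamma(t)\to1/\lambda_m$. If $a_1(0)\ge0$, then $m=1$.
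\end{proposition}

\begin{proof}
Here $B=0$. By Prop.~\ref{prop:W}, Prop.~\ref{prop:nofreeze} and \eqref{eq:layer}, we have $g+|g'|\le Ce^{-\beta_0\tau}$ for $\tau\ge\tau_0$, and $\rho\sim\sqrt{2g}$ as $\tau\to\infty$.

\noindent\textit{Step 1. An expansion.} Suppose that $g=O(e^{-2\gamma\tau})$ for some $\gamma\ge\beta_0/2$. Choose $\gamma'\in[\gamma+\frac{\beta_0}4,\gamma+\frac{\beta_0}2)$ different from all the $\lambda_j$, so that $\gamma'<2\gamma$. We split the integral in \eqref{eq:nonlocal} at $u=1$. By \eqref{eq:min}, the part $u<1$ is $O(e^{-(\gamma+\beta_0/2)\tau})$. Hence
\[
\rho(\tau)=A(\tau)+\int_0^{\tau-1}g(\tau')K(\tau-\tau')\,d\tau'+O(e^{-\gamma'\tau}).
\]
Each mode of $K$ with $\lambda_j<\gamma'$ contributes
\[
2\lambda_je^{-\lambda_j\tau}\int_0^\infty g(\tau')e^{\lambda_j\tau'}d\tau'+O(e^{-2\gamma\tau}).
\]
For $u\ge1$, the sum of the other modes is at most $Ce^{-\lambda u}$ with $\lambda>\gamma'$, so they contribute $O(e^{-\gamma'\tau})$. Therefore
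\[
\rho(\tau)=\sum_{\lambda_j<\gamma'}d_je^{-\lambda_j\tau}+O(e^{-\gamma'\tau}),\qquad d_j:=j\pi a_j(0)+2\lambda_j\int_0^\infty g(\tau')e^{\lambda_j\tau'}d\tau' .
\]

\noindent\textit{Step 2. Iteration.} As long as the coefficients in this sum vanish, we get $g=O(e^{-2\gamma'\tau})$ and we can repeat Step~1. If this never stops, then for all $j$
\[
\int_0^\infty g(\tau')e^{\lambda_j\tau'}d\tau'=-\frac{a_j(0)}{2j\pi}.
\]
This is impossible, since the left hand side tends to $+\infty$ with $j$ and the right hand side tends to $0$. So there is a first $m$ with $d_m\ne0$. When $a_1(0)\ge0$ we have $d_1>0$, and thus $m=1$.

Finally $g\sim\frac12d_m^2e^{-2\lambda_m\tau}$, and \eqref{eq:t} with $\ka=2$ gives $t\sim1/(\lambda_mg)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $\tau^*=\infty$, Prop.~\ref{prop:nofreeze} and Prop.~\ref{prop:critical} give case (i) or case (ii). If $\tau^*<\infty$, Corollary~\ref{cor:profile} gives the convergence and \eqref{eq:marginal}. By Prop.~\ref{prop:order}, $\frac{ds}{dt}=-\al G(s)\sim-\al^2e_m^2s^{2m}$. Thus $s^{1-2m}\sim(2m-1)\al^2e_m^2\,t$, and
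\[
\Gamma(t)\sim\al e_m^2\Big((2m-1)\al^2e_m^2\,t\Big)^{-\frac{2m}{2m-1}},
\]
which is \eqref{eq:aging}.
\end{proof}

%------------------------------------------
\section{Dependence on the coupling}\label{sec:alpha}
%------------------------------------------

In this section $p^0$ is fixed and we prove Theorem~\ref{th:alpha}.

\subsection{Comparison and the threshold $\al_c$}

\begin{lemma}\label{lem:compare}
Let $F_1,F_2$ correspond to couplings $\al_1>\al_2$, that is $\ka_1<\ka_2$. Then $\tau_1^*\ge\tau_2^*$, and
\[
0\le F_1-F_2\le(\ka_2-\ka_1)\,\tau\qquad\text{for }0\le\tau<\tau_2^* .
\]
\end{lemma}

\begin{proof}
Let $\cL$ be defined with $k=\frac{\ka_1}{g_1}\I_{r>1}$ and $\vartheta=\theta_2$. By \eqref{eq:diff}, $\cL(F_1-F_2)=(\ka_2-\ka_1)\theta_2$, which lies in $[0,\ka_2-\ka_1]$. Since $\cL\tau\ge1$, Lemma~\ref{lem:max} gives both inequalities for $\tau<\min(\tau_1^*,\tau_2^*)$. If $\tau_1^*<\tau_2^*$, then $g_1$ would vanish at $\tau_1^*$ while $g_1\ge g_2$ and $g_2(\tau_1^*)>0$. This is impossible.
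\end{proof}

\begin{lemma}\label{lem:criterion}
Assume $\al\ge1/2$, and $U(\tau_1,\cdot)\ge0$ for some $\tau_1\in[0,\tau^*)$. Then $\tau^*=\infty$.
\end{lemma}

\begin{proof}
The boundary values $g$ and $B$ in \eqref{eq:U} are nonnegative, so $U\ge0$ after $\tau_1$. Also $U(\tau_1,0)>0$. If $\tau^*<\infty$, Lemma~\ref{lem:hopf} gives $F(\tau,1-x)\ge U(\tau,x)\ge cx$ near $\tau^*$. By \eqref{eq:detach}, $g$ is then bounded from below, which contradicts $g\to0$.
\end{proof}

Let ${\cal F}$ be the set of $\al$ for which $\tau^*<\infty$, and let $\al_c=\sup{\cal F}$. By Prop.~\ref{prop:nofreeze} and Lemma~\ref{lem:compare}, ${\cal F}$ is an interval containing $(0,\frac12)$. If $\al\ge\frac1{2\Gamma^0}$, then $U(0,\cdot)\ge\Gamma^0-\frac\ka2\ge0$, so $\al\notin{\cal F}$ by Lemma~\ref{lem:criterion}. Thus $\frac12\le\al_c\le\frac1{2\Gamma^0}$. For $\al>\al_c$ the solution is fluid, by Prop.~\ref{prop:nofreeze}. This proves the first assertion of Theorem~\ref{th:alpha}.

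\subsection{The order one is generic}

\begin{proof}[Proof of Theorem~\ref{th:alpha}-(i)]
Fix $\al<\al_c$, and let $m$ be the order of the corresponding solution $F$. We claim that for all $\hat\al<\al$ close to $\al$,
\begin{equation}\label{eq:holder}
\tau^*(\al)-\tau^*(\hat\al)\ge c\,(\al-\hat\al)^{1/m}.
\end{equation}
We write $\tau^*=\tau^*(\al)$, and use hats for the solution with coupling $\hat\al$. We may assume $\hat\tau^*>\tau^*/2$, since otherwise there is nothing to prove.

For $0<x<1$, the nonnegative function $E(\tau,x)=(F-\hat F)(\tau,1-x)$ satisfies $\p_\tau E-\p_{xx}E=\hat\ka-\ka$. So it lies above $(\hat\ka-\ka)\Theta$, where $\Theta$ solves the heat equation with source $1$ and zero initial and boundary data. We have $\Theta\ge cx$ for $\tau\ge\tau^*/2$ and $x\le\frac12$. Hence
\[
F(\tau,1-x)\ge c\,(\hat\ka-\ka)\,x,\qquad \tfrac12\tau^*\le\tau<\hat\tau^*,\quad 0\le x\le\tfrac12 .
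\]
Using \eqref{eq:detach} and Prop.~\ref{prop:order} for $F$, we deduce $c(\hat\ka-\ka)^2\le g(\tau)\le C(\tau^*-\tau)^{2m}$ at these times. Letting $\tau\to\hat\tau^*$ gives \eqref{eq:holder}.

Let $\nu$ be the Stieltjes measure of the nondecreasing function $\al\mapsto\tau^*(\al)$. It is locally finite on $(0,\al_c)$. If the order at $\al$ is at least $2$, then \eqref{eq:holder} implies
\[
\limsup_{\delta\to0}\ \delta^{-1/2}\,\nu\big([\al-\delta,\al+\delta]\big)>0 .
\]
For a locally finite measure, the set of such points has $\sigma$-finite ${\cal H}^{1/2}$ measure \cite[Theorem 6.9]{Mattila}.
\end{proof}

\subsection{Slower aging at the threshold}

\begin{proof}[Proof of Theorem~\ref{th:alpha}-(ii)]
\textit{Step 1. The solution freezes at $\al_c$.} Let $\al>1/2$ with $\al\notin{\cal F}$. By \eqref{eq:Finf}, there is $\tau_1$ such that $U(\tau_1,\cdot)\ge g_\infty/2>0$. Also $g$ is bounded from below on $[0,\tau_1]$. By Lemma~\ref{lem:compare}, for $\hat\al\in(\frac12,\al)$ close enough to $\al$, we have $\hat\tau^*>\tau_1$ and $\hat U(\tau_1,\cdot)\ge0$. Lemma~\ref{lem:criterion} then gives $\hat\al\notin{\cal F}$, so $\al\neq\al_c$. Hence $\al_c\in{\cal F}$ when $\al_c>1/2$.

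\noindent\textit{Step 2. Dirichlet continuation.} Let $\al=\al_c$, and let $m$ be the order. We continue $U$ beyond $\tau^*$ as the solution $\widetilde U$ of the heat equation with boundary values $0$ at $x=0$ and $B$ at $x=1$. The proof of Lemma~\ref{lem:nonlocal} gives, for $u>0$,
\[
\p_x\widetilde U(\tau^*+u,0)=A(\tau^*+u)+\int_0^\infty G(s')K(s'+u)\,ds' .
\]
As $G=O(s^{2m})$, the integrals $\mu_0,\dots,\mu_m$ are finite. By dominated convergence, the right hand side is $C^m$ up to $u=0$, with Taylor coefficients $(-1)^ie_i$. Suppose that $m$ is odd. Then there is $u_0>0$ such that
\begin{equation}\label{eq:negative}
\p_x\widetilde U(\tau,0)<0,\qquad \tau^*<\tau\le\tau^*+u_0 .
\end{equation}

\noindent\textit{Step 3. A second continuation.} The solutions with $\al>\al_c$ exist for all $\tau$. The right hand side of \eqref{eq:F} is uniformly bounded for them. So, by the $L^q$ estimates, along a sequence $\al\downarrow\al_c$ the functions $U$ and $\p_xU$ converge uniformly on $[\frac12\tau^*,\tau^*+u_0]\times[0,1]$. The limit $\overline U$ solves the heat equation and satisfies
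\[
\overline U(\tau,0)\ge0,\qquad \p_x\overline U(\tau,0)\ge0,\qquad \overline U(\tau,1)=B .
\]
By Lemma~\ref{lem:compare}, it coincides with $U$ up to time $\tau^*$.

Consider $Y=\overline U-\widetilde U$ on $[\tau^*,\tau^*+u_0]\times[0,1]$. It solves the heat equation, vanishes at $\tau=\tau^*$ and at $x=1$, and is nonnegative at $x=0$. Hence $Y\ge0$. By \eqref{eq:negative}, $\p_xY(\tau,0)>0$ for $\tau>\tau^*$, so $Y\not\equiv0$. Its positive maximum is then attained at a point $(\tau,0)$ with $\tau>\tau^*$, where $\p_xY\le0$. This contradiction shows that $m$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alpha}-(iii)]
Let $\eta=\int_{|\sigma|>1/2}p^0<1/192$, and choose $\ka<2$ such that $\eta<\ka^2/768$. The polynomial
\[
P(\tau,x)=\eta+16\,(x^4+12x^2\tau+12\tau^2)-\ka\tau
\]
satisfies $\p_\tau P-\p_{xx}P=-\ka$, as does $F(\tau,1-x)$ for $0<x<1$. We have $F(\tau,1-x)\le P(\tau,x)$ at $\tau=0$ and at $x=1$. At $x=0$, the $x$-derivative of $F(\tau,1-x)-P$ equals $\rho\ge0$. By the maximum principle and the Hopf lemma, $F(\tau,1-x)\le P(\tau,x)$ for all $\tau<\tau^*$. In particular
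\[
0<g(\tau)\le\eta+192\tau^2-\ka\tau,\qquad\tau<\tau^* .
\]
At $\tau=\ka/384$ the right hand side equals $\eta-\ka^2/768<0$. Therefore $\tau^*<\infty$ for this coupling, which is larger than $1/2$.
\end{proof}

%------------------------------------------
\section{Stopping a steady flow}\label{sec:stop}
%------------------------------------------

When the initial data is a steady flow, the tail function decreases in time. This forces the order to be one for every coupling.

\begin{proof}[Proof of Theorem~\ref{th:stop}]
\textit{Step 1. The initial data is a supersolution.} By symmetry we may assume $b_0\ge0$. With $D_0=\al_0\Gamma^0$, the density $p^0$ solves
\[
b_0\,(p^0)'=D_0\,(p^0)''-\I_{|\sigma|>1}p^0+\Gamma^0\delta_0 .
\]
It is continuous and decays exponentially, so \eqref{as:ID} holds. For $r>0$, let $q(r)=p^0(-r)$ and $\omega^0(r)=p^0(r)-q(r)$. We have $D_0q''+b_0q'=\I_{r>1}q\ge0$, so $e^{b_0r/D_0}q'$ is nondecreasing. As $q$ is nonnegative and integrable, this forces $q'\le0$. Hence
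\[
D_0(\omega^0)''-b_0(\omega^0)'-\I_{r>1}\omega^0=2b_0q'\le0,\qquad \omega^0(0)=\omega^0(+\infty)=0,
\]
and $\omega^0\ge0$ by the maximum principle.

Let $F^0=F(0,\cdot)$ and $\theta^0=\theta(0,\cdot)$. Integrating the steady equation over $\{|\sigma|>r\}$ gives $D_0(F^0)''=\Gamma^0\theta^0-b_0\omega^0$. Since $\al_0\ge\al$, we conclude that
\begin{equation}\label{eq:super}
(F^0)''\le\ka\,\theta^0 .
\end{equation}

\noindent\textit{Step 2. The case $\al<1/2$.} The solution freezes, by Theorem~\ref{th:main}. By \eqref{eq:super}, \eqref{eq:diff} and Lemma~\ref{lem:max}, we have $F(u,\cdot)\le F^0$ for all $u\in(0,\tau^*)$. The same argument applied to $F(\tau+u,\cdot)-F(\tau,\cdot)$ shows that $W\le0$.

As $g$ tends to $0$, there is a time at which $W(\cdot,1)=g'$ is negative. Lemma~\ref{lem:hopf} then gives $-W(\tau,1-x)\ge cx$ for $x\le\frac12$ and $\tau$ close to $\tau^*$. Integrating from $\tau$ to $\tau^*$, we find $F(\tau,1-x)\ge c(\tau^*-\tau)x$. By \eqref{eq:detach}, $g\ge c(\tau^*-\tau)^2$, and thus $m=1$ in Prop.~\ref{prop:order}.

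\noindent\textit{Step 3. The case $\al\ge1/2$.} By \eqref{eq:super}, $U(0,\cdot)$ is concave. Its values at the endpoints are $\Gamma^0>0$ and $B\ge0$, so it is nonnegative. Lemma~\ref{lem:criterion} gives $\tau^*=\infty$. For $\al>1/2$ the solution is therefore fluid. For $\al=1/2$ we have $a_1(0)\ge0$, and Prop.~\ref{prop:critical} gives $\Gamma(t)\sim1/(\pi^2t)$.
\end{proof}

%------------------------------------------
\section{Conclusions and discussion}\label{sec:concl}
%------------------------------------------

With the plastic activity as a clock, the HL equation at rest becomes uniformly parabolic and preserves the order of tail functions. Freezing is then the vanishing of the activity at a finite time $\tau^*$. The order of this zero is always an even integer $2m$, which accounts for the exponents $2m/(2m-1)$. Marginal stability holds for every frozen state reached from an active one.

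Some questions are left open. We have shown that $m=1$ is generic and that at least one even order occurs. We have not shown that every integer occurs, in either case (ii) or case (iii) of Theorem~\ref{th:main}. We also do not know whether the exceptional set of couplings in Theorem~\ref{th:alpha} is discrete.

For a constant shear rate $b\ne0$, the odd part of the density enters the equation for $F$, and our comparison argument no longer applies. The convergence to the steady flow is not settled here. It would also be interesting to treat the power-law noise of \cite{PFS}, for which the same change of time leads to a fractional heat equation.

\end{document}
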